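# Real-rootedness of generalized Tchebyshev polynomials beyond dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetyei and Nevo attached polynomials $T_n^L$ to a triangulation $L$ of a $k$-simplex. They proved that these are real-rooted for $k\le2$ and asked what happens in general. We prove that, in every dimension, every $L$ has a refinement whose Tchebyshev polynomials of all kinds and degrees are real-rooted. We also give an obstruction valid in every dimension. For $k=3$ we determine exactly which $L$ have $T_n^L$ real-rooted for all large $n$. For $k=2$ we prove real-rootedness of the higher kinds.

## 1. Introduction

Throughout, $L$ is a geometric triangulation of a $k$-simplex with vertex set $\sigma$, and $d=k+1\ge2$. We assume that $L$ has at least one interior vertex and no new boundary vertices. Refinements are also required to add no boundary vertices.

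Given a complex $K$, process its $k$-faces in any order, replacing the star of each face $\tau$ by $L*\operatorname{lk}\tau$. The result $K'$ is a *generalized Tchebyshev triangulation*. Hetyei and Nevo [HN, Theorems 3.3 and 3.4] proved that its face numbers do not depend on the choices made.

Let $F(\Delta,x)=\sum_{\tau\in\Delta}((x-1)/2)^{|\tau|}$, and let $\diamondsuit_n$ be the boundary of the $n$-dimensional cross-polytope. For $0\le i\le k$ put
$$V_{n,i}(x)=2^{-i}\sum_{G\in\diamondsuit_n,\ |G|=i}F(\operatorname{lk}_{\diamondsuit_n'}G,x).$$
The generalized Tchebyshev polynomials of the first kind are $T_n^L=V_{n,0}$. Those of the higher kinds are $U^{L,i+1}_{n-i}=i!\,V_{n,i}$ for $1\le i\le k$ and $n\ge i$ [HN, Corollaries 5.3 and 8.3].

### Previous results

Hetyei and Nevo proved the following.

- All $T_n^L$ are real-rooted if $k\le2$ (Proposition 6.1 and Theorem 6.3).
- All $U_n^{L,2}$ are real-rooted if $k=1$ (Proposition 8.6).
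- $T_6^L$ is not real-rooted for the stellar subdivision of a tetrahedron (Example 6.2).

They asked which $L$ give real-rooted polynomials, of the first and of the higher kinds. To my knowledge these remain the best results, and no $L$ with $k\ge3$ was known to have all $T_n^L$ real-rooted.

Athanasiadis [A] later proved a real-rootedness theorem for uniform triangulations. It requires $h(\Gamma,t)-h(\partial\Gamma,t)$ to have nonnegative coefficients for each subdivided simplex $\Gamma$. Here this fails for $k\ge2$, because edges are not subdivided.

### New results

For $0\le i\le k-1$, let $m_i>0$ count the faces of $L$ consisting of $i$ boundary vertices and one interior vertex. Put
$$\ell_i(t)=\sum_{G\subset\sigma,\ |G|=i}\bigl(h(\operatorname{lk}_LG,t)-1\bigr).$$
In particular, $\ell_0=h(L,t)-1$ is the local $h$-polynomial of $L$.

**Theorem A.** *Let $k\ge1$ be arbitrary.*

1. *Suppose that $\ell_i(t)=m_it(1+t)^{k-1-i}$ for all $i$, and that all zeros of $M(z)=\sum_i m_iz^i$ lie in $(-\infty,-\frac12]$. Then all $T_n^L$ and all $U_n^{L,j}$ are real-rooted.*
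2. *Every $L$ has infinitely many combinatorially distinct refinements satisfying these hypotheses.*

**Theorem B.** *If $\ell_0$ has a non-real zero, then so does $T_n^L$ for all but finitely many $n$. For every $k\ge3$, this applies to the stellar subdivision of the $k$-simplex and to some refinement of any given $L$.*

**Theorem C.** *Let $k=3$. Put $m=m_0$, $b=m_1$, $e=m_2$ and $c=f_3(L)-4m-1$. The following are equivalent.*

- (a) *$T_n^L$ is real-rooted for infinitely many $n$.*
- (b) *$T_n^L$ is real-rooted for all but finitely many $n$.*
- (c) *We have $c\ge0$ and, for every $y>0$,*
$$y(\rho-1)^2(2b\rho-2e-y)\le(2e+y+2y\rho)^2,\qquad\text{where }\rho=\sqrt{\frac{(e+y)^2+4c}{b^2+4my}}.\tag{$*$}$$

**Theorem D.** *If $k=2$, then all $U_n^{L,2}$ and $U_n^{L,3}$ have only real, simple zeros.*

Section 5.5 shows that $(*)$ cannot be dropped, and that exceptional $n$ in (b) do occur. I do not classify these exceptional $n$, and for $k\ge4$ a gap remains between Theorems A and B.

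Theorem A uses the Gantmacher–Krein idea of a totally nonnegative Green's matrix. Brändén and Saud Maia Leite [BS] apply total nonnegativity to related generating functions. The dominant-root argument for Theorem B is in the spirit of Beraha, Kahane and Weiss [BKW]. Theorems C and D count zeros by following a phase, as in [HN, §7]. The use of Baker's theorem for recurrences follows the idea of [MST].

## 2. A remainder formula

For a complex with old and new vertices, let $f_\Delta(u,v)$ count faces with weight $u$ per old vertex and $v$ per new vertex. In $L$, the old vertices are those of $\sigma$. The polynomial $r=f_L(u,v)-(1+u)^d$ is the "magic polynomial" of [HN], and $-r$ is monic of degree $d$ in $u$. The following lemma gives their invariance theorem in closed form.

**Lemma 1.** *$f_{K'}(u,v)$ is the remainder of $f_K(u)$ on division by $r$, as polynomials in $u$. This remains true if different faces are subdivided by different triangulations with the same $r$.*

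*Proof.* Subdividing $\tau$ adds $r\cdot f_{\operatorname{lk}\tau}$ to the enumerator. It destroys $\tau$ and creates no face consisting only of old vertices. So at the end the degree in $u$ is less than $d$. ∎

Let $G\subsetneq\sigma$ and $|G|=i$. Adding the facet $\sigma\setminus G$ to $\operatorname{lk}_LG$ gives a sphere with $h$-polynomial $h(\operatorname{lk}_LG,t)+t^{d-i}$. By the Dehn–Sommerville equations we can therefore write
$$\ell_i(t)=\sum_{1\le j\le(d-i)/2}c_{ij}\,t^j(1+t)^{d-i-2j},\qquad c_{i1}=m_i.$$
Define $P$ and $p_{n,i}$ by
$$P(w,x,s)=w^d-\sum_{i,j}c_{ij}s^j(2x)^{d-i-2j}w^i,\qquad (x+w)^n\equiv\sum_{i<d}p_{n,i}(x,s)w^i\pmod P.$$

For any $\Delta$ we have $f_\Delta(u,v)=\sum_G(u-v)^{|G|}f_{\operatorname{lk}G}(v,v)$, summed over faces $G$ consisting of old vertices. Substitute $v=(x-1)/2$ and $u=v+w/2$. Then $f_{\diamondsuit_n}=(x+w)^n$ and $f_{\diamondsuit_n'}=\sum_iV_{n,i}w^i$, while
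$$-2^dr=w^d-\sum_{i\le d-2}w^i(x+1)^{d-i}\ell_i\Bigl(\frac{x-1}{x+1}\Bigr)=P(w,x,x^2-1).$$
So Lemma 1 gives $V_{n,i}(x)=p_{n,i}(x,x^2-1)$.

The polynomial $P$ is homogeneous when $w,x,s$ have weights $1,1,2$. Hence, for $n\ge i$,
$$p_{n,i}(x,s)=\binom ni x^\epsilon\prod_\nu(x^2+\lambda_\nu s),\qquad\epsilon\in\{0,1\},\ \lambda_\nu\in\mathbb C.$$
Put $t_{n,i}(X)=p_{n,i}(X,-1)$. By its definition, $V_{n,i}$ has degree $n-i$ and is positive on $[1,\infty)$. Inspecting its factors $(1+\lambda_\nu)x^2-\lambda_\nu$ gives
$$V_{n,i}\text{ is real-rooted}\iff\text{all }\lambda_\nu\ge0\iff t_{n,i}\text{ is real-rooted}.\tag{1}$$
In that case the zeros correspond, with multiplicity, under $X=x/\sqrt{1-x^2}$.

Write $t_n=t_{n,0}$, $Q(W)=Q(W,X)=P(W,X,-1)$ and $D(X)=Q(0,X)$. The polynomial $t_n$ is monic of degree $n$, and $D$ has leading term $m_0(2X)^{d-2}$. Division with remainder gives
$$t_n(X)=X^n-\frac{D(X)}{2\pi\mathrm i}\oint\frac{(X+W)^n}{WQ(W)}\,dW,\tag{2}$$
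where the contour encloses all poles. If $D(X)\ne0$, the residue at $0$ cancels $X^n$, so
$$t_n(X)=-D(X)\sum_{Q(W)=0}\operatorname{Res}\frac{(X+W)^n}{WQ(W)}.\tag{3}$$

## 3. Proof of Theorem A

A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. Products of TN matrices are TN. The eigenvalues of a square TN matrix are real and nonnegative [P, Chapter 5].

### Part 1

The hypothesis says that $P(w,1,s)=w^d-sR(1+w)$, where $R(z)=2^{d-2}M((z-1)/2)$. The polynomial $R$ has degree $d-2$, positive leading coefficient, and only real nonpositive zeros.

For $n<d$ all $\lambda_\nu$ vanish. So fix $i<d\le n$ and a nonzero $\lambda=\lambda_\nu$. By (1), it suffices to show that $\lambda$ is an eigenvalue of a TN matrix.

Put $s=-1/\lambda$ and $a_j=p_{j,i}(1,s)$. With $E$ the forward shift,
$$(E-1)^da=sR(E)a,\qquad a_j=\binom ji\ \ (0\le j<d),\qquad a_n=0.$$

Let $B=(B_{jl})_{0\le j,l\le n}$, where $B_{jl}$ is the coefficient of $z^j$ in $z^l/(1-z)^{\min(l+1,d)}$. Let $S_h$ be the direct sum of an $h\times h$ identity matrix and a lower triangular matrix of ones, of total size $n+1$. Each $S_h$ is TN and $B=S_0S_1\cdots S_{d-1}$. So $B$ is TN.

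Put $y_l=s(R(E)a)_{l-d}$ for $d\le l\le n$. Solving the difference equation gives
$$a_j=B_{ji}+\sum_{l=d}^nB_{jl}y_l.$$
Using $a_n=0$, we rewrite this as
$$a_j=-\sum_{l=d}^n\Gamma_{jl}y_l\quad(0\le j<n),\qquad \Gamma_{jl}=\frac{B_{ji}B_{nl}}{B_{ni}}-B_{jl}.$$
Elimination with pivot $B_{ni}>0$ shows that, for index sets $J,\Lambda$ of equal size,
$$B_{ni}\det\Gamma[J,\Lambda]=\det B[J\cup\{n\},\{i\}\cup\Lambda]\ge0.$$
Thus $\Gamma$ is TN.

Let $\mathbf a=(a_0,\dots,a_{n-1})^{\mathsf T}$, which is nonzero because $a_i=1$. Then $\mathbf y=s\mathcal R\mathbf a$, where $\mathcal R$ represents $R(E)$. Factoring $R$ exhibits $\mathcal R$ as a product of nonnegative bidiagonal matrices, with a zero column appended. So $\Gamma\mathcal R$ is TN, and $\Gamma\mathcal R\mathbf a=\lambda\mathbf a$. ∎

### Part 2

We use the Billera–Lee theorem [BL]. Let $(h_0,\dots,h_j)$ be a symmetric integer vector with $h_0=1$, and put $g_l=h_l-h_{l-1}$ for $1\le l\le j/2$. Suppose that the $g_l$ are nonnegative and satisfy Macaulay's inequalities $g_{l+1}\le g_l^{\langle l\rangle}$. Then $h$ is the $h$-vector of a simplicial $j$-polytope. Of Macaulay's bound we need only that $g^{\langle l\rangle}/g\to\infty$ as $g\to\infty$, for fixed $l$.

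Write $|L|$ for the number of faces of $L$. Implied constants in this section depend only on $d$.

**Lemma 2.** *There is a positive integer $C=C(d)$ with the following property. Suppose that $L$ has a facet with exactly $i\le d-2$ boundary vertices, and let $\mu\ge C|L|$ be an integer. Then $L$ has a refinement $L^+$ such that:*

- *$\ell_i$ becomes $\mu t(1+t)^{d-i-2}$, and $\ell_{i'}$ is unchanged for $i'>i$;*
- *$|L^+|\le C\mu$;*
- *if $i>0$, some facet of $L^+$ has exactly $i-1$ boundary vertices.*

*Proof.* Let the facet be $G\cup H_0$, with boundary part $G$, and put $j=d-i$. Subdivide it stellarly at a new vertex $z$. This leaves $\ell_{i'}$ unchanged for $i'>i$. Denote the new $\ell_i$ by $\tilde\ell_i$.

Choose $v\in H_0$ and put $H=(H_0\setminus\{v\})\cup\{z\}$. The face $H$ has $j$ vertices, all interior. Its link is the boundary of the simplex $G\cup\{v\}$.

Consider the symmetric polynomial
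$$h^*(t)=1+t^j+\mu t(1+t)^{j-2}-\tilde\ell_i(t).$$
For $1\le l\le j/2$ its differences are
$$g_l=\mu\left[\binom{j-2}{l-1}-\binom{j-2}{l-2}\right]+O(|L|),$$
and the bracket is a positive integer. If $C$ is large, then $\mu/2\le g_l\le2^d\mu$ and Macaulay's inequalities hold. So $h^*$ is the $h$-polynomial of a simplicial $j$-polytope, which has $O(\mu)$ faces.

A Schlegel diagram of this polytope gives a triangulation $N$ of $H$ with no new boundary vertices and with $h(N,t)=h^*(t)-t^j$. Replace the star of $H$ by $N*\operatorname{lk}H$.

In $\operatorname{lk}G$ this replaces the facet $H$ by $N$, which adds $h(N,t)-1$ to the $h$-polynomial. No other subset of $\sigma$ of size at least $i$ lies in $\operatorname{lk}H$, so the links of those subsets are unchanged. This proves the first assertion. The second holds for large $C$, and the third follows from the description of $\operatorname{lk}H$. ∎

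Now start with any $L$. Stellarly subdivide a facet that contains $d-1$ boundary vertices. This creates a facet with exactly $d-2$ boundary vertices.

Put $A=dC^2$ and let $\mu$ be any large integer. Apply Lemma 2 successively for $i=d-2,\dots,0$, with the values
$$\mu_i=\mu\binom{d-2}{i}A^{d-2-i}.$$
This is allowed because $\mu_i\ge C^2\mu_{i+1}$. The resulting refinement has $\ell_i$ of the required form and $M(z)=\mu(z+A)^{d-2}$. Different $\mu$ give different numbers of vertices. ∎

## 4. Proof of Theorem B

Call $q=X+W$ a *characteristic root at $X$* if $Q(W,X)=0$. Let $\mathbb H$ be the open upper half-plane.

**Proposition 3.** *Suppose that $t_n$ is real-rooted for infinitely many $n$. Then there is a holomorphic $\psi:\mathbb H\to\mathbb H$ such that $\psi(X)$ is the only characteristic root of maximal modulus at $X$. Moreover, $D$ is real-rooted.*

*Proof.* The polynomial $Q-W^d$ has total degree at most $d-2$. Hence every characteristic root satisfies $q/X\to1$ as $X\to\infty$.

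It follows that *if two branches of characteristic roots have constant ratio $\omega$, then $\omega=1$.* Indeed, the resultant in $q$ of $Q(q-X,X)$ and $Q(\omega q-X,X)$ then vanishes identically. So roots with ratio $\omega$ exist for every $X$, and we let $X\to\infty$.

Outside a finite set, $D\ne0$ and the distinct roots are locally holomorphic with constant multiplicities. By the previous paragraph, on a dense open set exactly one of them, say $q$, has maximal modulus. Its residue in (3) is $q^n$ times a nonzero polynomial in $n$. So $|t_n|^{1/n}\to|q|$ on this set.

If $t_n$ has real zeros $x_1,\dots,x_n$, define
$$\psi_n(X)=\exp\Bigl(\frac1n\sum_\nu\operatorname{Log}(X-x_\nu)\Bigr),\qquad X\in\mathbb H.$$
With $\theta_\nu=\arg(X-x_\nu)\in(0,\pi)$, concavity of $\log\sin$ gives
$$\operatorname{Im}\psi_n(X)=\operatorname{Im}X\cdot\frac{\sin(\frac1n\sum\theta_\nu)}{\prod(\sin\theta_\nu)^{1/n}}\ge\operatorname{Im}X.$$
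By (2), the $\psi_n$ are locally uniformly bounded. So a subsequence converges to a holomorphic $\psi$ with $\operatorname{Im}\psi\ge\operatorname{Im}X$. By continuity, $|\psi|$ is the maximal modulus of a characteristic root throughout $\mathbb H$.

On some disc, therefore, $\psi=\omega q$ for a branch $q$ and a constant $\omega$ with $|\omega|=1$. By the identity theorem, $\psi/\omega$ is a characteristic root on all of $\mathbb H$. Hence $\psi/X\to\omega$ along every ray in $\mathbb H$, and $\operatorname{Im}\psi>0$ forces $\omega=1$.

Suppose a root has modulus $|\psi(X_0)|$ at $X_0\in\mathbb H$. Take a Puiseux branch $q$ through it. By the maximum principle in the local parameter, $q/\psi$ is constant, hence equal to $1$. This proves uniqueness.

Finally, suppose that $D(X_0)=0$ with $X_0\in\mathbb H$. Then $X_0$ is a characteristic root at $X_0$, and $t_n(X_0)=X_0^n$ by (2). So $|\psi(X_0)|=|X_0|$, and uniqueness gives $\psi(X_0)=X_0$. Since $\operatorname{Im}(\psi-X)\ge0$, the open mapping theorem gives $\psi\equiv X$. Then $D\equiv0$, a contradiction. ∎

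We have
$$\ell_0(-z^2)=-z^dD\bigl((z^{-1}-z)/2\bigr),$$
and $(z^{-1}-z)/2$ is real only for real $z$. So if $D$ is real-rooted, so is $\ell_0$. With (1) and Proposition 3, this proves the first assertion of Theorem B.

Stellar subdivision of a facet adds $t+\dots+t^k$ to the $h$-polynomial, and this polynomial has non-real zeros for $k\ge3$. This covers the stellar subdivision of the simplex. After $N$ such subdivisions of any $L$, the polynomial $\ell_0/N$ tends to $t+\dots+t^k$. It therefore has non-real zeros for large $N$. ∎

## 5. Proof of Theorem C

For $k=3$ we have $\ell_2=et$, $\ell_1=bt(1+t)$ and $\ell_0=mt(1+t)^2+ct^2$. The last coefficient is determined by $h(L,1)=f_3(L)$. Thus
$$Q=W^4+eW^2+2bXW+D,\qquad D=4mX^2-c.$$
Since $2m+c=h_2(L)=f_1-3f_0+6$, $f_0=m+4$ and $f_1\le\binom{m+4}2$, we also have
$$2c\le m^2.\tag{4}$$

Clearly (b) implies (a), and (a) implies $c\ge0$ by Proposition 3. We assume $c\ge0$ from now on.

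### 5.1. The roots, and (a) ⇒ (c)

For $a\in\mathbb R$ put $y=4a^2$, take $\rho$ as in $(*)$, and define
$$X=a\rho,\qquad\gamma^2=\tfrac12(b\rho+e)+a^2,\qquad\beta^2=\tfrac12(b\rho-e)-a^2.$$
Choose $\gamma>0$, and either $\beta\ge0$ or $\beta\in\mathrm i\mathbb R_{>0}$. The map $a\mapsto X$ is an increasing homeomorphism of $\mathbb R$. Expansion gives
$$Q=\bigl((W-a)^2+\gamma^2\bigr)\bigl((W+a)^2-\beta^2\bigr).$$
The roots of $Q$ are $W_0=a+\mathrm i\gamma$, $\overline{W_0}$ and $W_\pm=-a\pm\beta$. Write $q_0=X+W_0$ and $q_\pm=X+W_\pm$. Since $\gamma^2+\beta^2>0$, the root $W_0$ is simple. It is therefore holomorphic in $X$ near $\mathbb R$.

By the symmetry $Q(-W,-X)=Q(W,X)$, it suffices to compare moduli for $X\ge0$. If $\beta^2\le0$, then
$$|q_0|^2-|q_\pm|^2=4aX+b\rho>0.\tag{5}$$
If $\beta^2\ge0$, then
$$|q_0|^2-|q_\pm|^2=4aX+2a^2+e\mp2\beta(X-a).\tag{6}$$
The left side of $(*)$ is $16\beta^2(X-a)^2$, and its right side is $4(4aX+2a^2+e)^2$. So **$(*)$ says exactly that $|q_\pm|\le|q_0|$ for all real $X$.**

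Assume (a). At $X=0$ the roots $\pm\mathrm i\gamma$ strictly dominate the others, so $\psi=q_0$ in $\mathbb H$ near $0$. By analytic continuation, $\psi=q_0$ just above every compact real interval. By continuity $q_0$ has maximal modulus on $\mathbb R$, which is (c).

In Sections 5.2–5.4 we assume (c) and prove (b).

### 5.2. Ties

Call a real $X$ a *tie* if $|q_\pm|=|q_0|$ for some sign. By (5) and (6), at a tie we have $X\ne0$ and $\beta>0$, and equality holds for only one sign.

**Lemma 4.** *At a tie $X>0$ we have $\beta>a$. The tying root $W_\pm$ satisfies*
$$\kappa:=\frac{|W_0Q'(W_0)|}{|W_\pm Q'(W_\pm)|}=\frac{|W_0|}{|W_\pm|}\cdot\frac\gamma\beta\cdot\frac{|W_0-W_\mp|}{|W_0-W_\pm|}<2.$$

*Proof.* Recall that $\gamma^2=\beta^2+2a^2+e$.

If $q_-$ ties, (6) gives $2a^2+e<2a\beta$. Hence $\beta>a$ and $\gamma^2<\beta^2+2a\beta$. The three factors of $\kappa$ are then less than $1$, $\sqrt3$ and $1$, respectively.

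Suppose that $q_+$ ties, so that $X>a$. Give $a,X,\beta,\gamma$ weight 1, give $y,e,b,m$ weight 2, and give $c$ weight 4. All relations used, including (4), are homogeneous. So we may rescale to make $\beta=1$ at the tie. Then (6) becomes
$$\gamma^2=(1+2X)(1-2a),$$
so $a<\frac12$. Substitution gives
$$\kappa^2=\frac{a^2+\gamma^2}{(1-a)^2}\cdot\gamma^2\cdot\frac{(1+2a)^2+\gamma^2}{(1-2a)^2+\gamma^2}\le(1+2X)^2\,\frac{1+X+a}{1+X-a}.$$
Therefore $\kappa\le(1+2X)\bigl(1+\frac a{1+X-a}\bigr)\le1+2X+2a$. It suffices to show that $X+a<\frac12$.

At the tie put $S=b\rho=1+\gamma^2=2-2a+2X(1-2a)$. The definition of $\rho$ gives
$$\eta:=-\frac{d\log\rho}{d\log y}=\frac{8mX^2-y(e+y)}{S^2+16mX^2}.$$
By $(*)$, the inequality $2e+y+2y\rho\ge4\beta a(\rho-1)$ holds near the tie, with equality at the tie. Equating logarithmic derivatives gives $A_1\eta=A_2$, where
$$A_1=\frac{X(1-2a)}{X-a}+\frac S4,\qquad A_2=\frac{1-a^2}2-\frac{a(a+2X)}{X-a}\le\frac12-2a.$$
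Consequently
$$8mX^2(A_1-2A_2)=A_2S^2+4a^2A_1(e+y).\tag{7}$$

For the left side of (7) we use
$$A_1-2A_2=\frac S4+a^2+\frac{a(1+2X+2a)}{X-a}\ge\frac{S(X+2a)}{4X}.$$
For the right side, note that $e+y=S-2+2a^2$ is at most $S$ and at most $2(X-a)$. Hence
$$A_1(e+y)\le2X(1-2a)+S^2/4\le S-1+S^2/4\le S^2/2.$$
With $\xi=(1-2a)^2$, equation (7) now yields
$$m\le\frac{\xi S}{4X(X+2a)}.$$

Suppose that $X+a\ge\frac12$. Then $X>\frac14$ and $S\le6X+2a\le12X(X+2a)$. So $m\le3\xi$. On the other hand,
$$c=4mX^2+(a^2+\gamma^2)(1-a^2)\ge\xi m+2(1-a)(1-2a)(1-a^2)\ge\xi(m+2).$$
Thus $m^2\le3\xi m\le\xi(2m+3)<2c$, contradicting (4). ∎

### 5.3. The main term

For real $X$ write
$$Z_n=\frac{q_0^n}{W_0Q'(W_0)}=|Z_n|\exp(\mathrm i\Phi_n).$$
Where $D\ne0$, formula (3) reads
$$-t_n/D=2|Z_n|\cos\Phi_n+Y_n,\tag{8}$$
with $Y_n$ the contribution of $W_\pm$. At a real zero of $D$ we have $\beta=|a|$, so by Lemma 4 such a zero is not a tie. We estimate $Y_n$ in three regions.

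*Compact sets without ties.* On such a set choose $\theta<1$ with $|X|,|q_\pm|<\theta|q_0|$. Integrating over the circle $|X+W|=\theta|q_0|$ gives, uniformly,
$$Y_n=-X^n/D+O(\theta^n|Z_n|).$$
Hence
$$\frac{|Y_n|}{|Z_n|}=O\bigl(\theta^n(1+|D|^{-1})\bigr),\qquad\text{and}\qquad\frac{|Y_n|}{|Z_n|}=O(\theta^n)\ \text{ if }c=0.\tag{9}$$

*Near a tie.* By $(*)$ and Lemma 4, there is $\varepsilon>0$ such that the tying root contributes at most $(2-\varepsilon)|Z_n|$ on a fixed neighbourhood. The contribution of the other root is exponentially small relative to $|Z_n|$.

*Large $|X|$.* Here $\beta=\mathrm i\delta$ with $\delta>0$, and $\rho\sim|a|/\sqrt m$. So $\gamma^2/\delta^2=1+O(1/|a|)$. By (5), $|q_\pm/q_0|^2\le1-1/|a|$. The contribution of each of $W_\pm$, divided by $|Z_n|$, has modulus
$$\frac{|W_0|\gamma}{|W_\pm|\delta}\left|\frac{q_\pm}{q_0}\right|^n\le\frac{\gamma^2}{\delta^2}\Bigl(1-\frac1{|a|}\Bigr)^{n/2}.$$
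This is less than $1$ once $|a|$ and $n$ exceed fixed constants.

By compactness, these estimates give the following for all large $n$:
$$|Y_n|<2|Z_n|\quad\text{on }\mathbb R\text{ outside any fixed neighbourhood of the zeros of }D.\tag{10}$$

At the zeros of $D$ we need an arithmetic input. We use a standard consequence of Baker's theorem [B, Theorem 3.1]: if $\alpha,\alpha'$ are algebraic of modulus $1$, there is $C$ such that $|\alpha^n-\alpha'|\ge n^{-C}$ whenever $n\ge2$ and $\alpha^n\ne\alpha'$.

**Lemma 5.** *Let $c>0$ and $X_*=\sqrt{c/(4m)}$. There is $C>0$ such that $|\cos\Phi_n(\pm X_*)|\ge n^{-C}$ for all large $n$.*

*Proof.* By symmetry, consider $X_*$. There $W_+=0$, $W_-=-2a$ and $\tau:=\gamma/a=\sqrt{3+e/a^2}>\sqrt3$. Also $W_0Q'(W_0)=2\mathrm i\gamma a^3\zeta$, where
$$\zeta=(1+\mathrm i\tau)^2(3+\mathrm i\tau)=3-5\tau^2+\mathrm i\tau(7-\tau^2).$$
With $\alpha=q_0/\overline{q_0}$ we get $2|\cos\Phi_n|=|\alpha^n-\zeta/\bar\zeta|$. By Baker's theorem, it suffices to show that this vanishes for at most one $n$. Suppose otherwise. Then both $\alpha$ and $\zeta/\bar\zeta$ are roots of unity.

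The numbers $W_0/X_*$, $\overline{W_0}/X_*$ and $W_-/X_*$ are the roots of the rational cubic $X_*^2z^3+ez+2b$. Suppose this cubic is irreducible. For some $N\ge1$ we have $(q_0/X_*)^N=(\overline{q_0}/X_*)^N$. Apply a Galois automorphism sending $q_0/X_*$ to $q_-/X_*$. This gives $|q_-|=|q_0|$, although $X_*$ is not a tie.

So the cubic is reducible. Then $a/X_*$ and $\tau^2$ are rational. The quadratic field $\mathbb Q(\mathrm i\tau)$ contains $\zeta/\bar\zeta$ and $\alpha$. Moreover $\alpha\ne\pm1$, because $q_0$ lies in the open first quadrant. Hence this field is $\mathbb Q(\mathrm i)$ or $\mathbb Q(\sqrt{-3})$, and $\arg\zeta$ is a multiple of $\pi/4$ or $\pi/6$, respectively.

Since $\tau>\sqrt3$, we have $\arg\zeta\in(5\pi/6,3\pi/2)$. The value $\pi$ needs $\tau^2=7$, which fits neither field. The remaining cases are these:

- $\arg\zeta=5\pi/4$ with $\tau\in\mathbb Q$, giving $\tau^3-5\tau^2-7\tau+3=0$;
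- $\arg\zeta=7\pi/6$ with $z=\tau/\sqrt3\in\mathbb Q$, giving $3z^3-5z^2-7z+1=0$;
- $\arg\zeta=4\pi/3$ with $z=\tau/\sqrt3\in\mathbb Q$, giving $3z^3-15z^2-7z+3=0$.

None of these cubics has a rational root greater than $1$. ∎

### 5.4. Counting zeros: (c) ⇒ (b)

For real $X$, the numbers $q_0$, $W_0$, $W_0-\overline{W_0}$, $W_0-W_+$ and $W_0-W_-$ all lie in $\mathbb H$. Use their arguments in $(0,\pi)$ to define $\Phi_n$ continuously.

As $X\to+\infty$, these arguments tend to $0,\frac\pi4,\frac\pi2,0,\frac\pi4$. As $X\to-\infty$, they tend to $\pi,\frac{3\pi}4,\frac\pi2,\pi,\frac{3\pi}4$. So $\Phi_n(+\infty)=-\pi$ and $\Phi_n(-\infty)=(n-3)\pi$.

Let $n$ be large. Choose $x_0>x_1>\dots>x_{n-4}$ with $\Phi_n(x_j)=j\pi$, and put $x_{-1}=+\infty$ and $x_{n-3}=-\infty$. Since $t_n$ is monic, $-t_n/D$ has sign $(-1)^j$ near each of the two infinite points $x_j$.

If $c=0$, then $t_n/D$ is a polynomial of degree $n-2$, by (2). By (8)–(10), $-t_n/D$ has sign $(-1)^j$ at every $x_j$. So it has $n-2$ real zeros, and $t_n$ is real-rooted.

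If $c>0$, let $I_\pm$ be the intervals of radius $n^{-C-2}$ about $\pm X_*$. There $\Phi_n'=O(n)$. So by Lemma 5, on each interval $\cos\Phi_n$ has constant sign and modulus at least $\frac12n^{-C}$. By (8)–(10), $-t_n/D$ has the sign of $\cos\Phi_n$ at the four endpoints and at every finite $x_j$ outside $I_\pm$.

Discard any $x_j$ lying in $I_\pm$, and insert the four endpoints. Along the resulting sequence $-t_n/D$ changes sign at least $n-2$ times, and never across $I_\pm$. This gives $n-2$ zeros of $t_n$ outside $I_\pm$. Since $D$ changes sign across each of $I_\pm$, so does $t_n$. This gives the last two zeros, and Theorem C follows from (1). ∎

### 5.5. Examples and sharpness

**Condition $(*)$ is needed.** Take a triangulation containing a tetrahedron whose four vertices are interior. Replace that tetrahedron by a Schlegel diagram of a large cyclic 4-polytope. Then $b$ and $e$ stay fixed, while $m\to\infty$ and $c\sim m^2/2$. At $y=1/m$, the left side of $(*)$ has order $m^2$ and the right side is bounded. So $(*)$ fails, although $c>0$ and $\ell_0$ is real-rooted.

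**A simple sufficient condition.** Condition (c) holds whenever $c\ge0$ and $e+4\sqrt c\le2b\le16e$. Indeed, if $\rho\le2$, the left side of $(*)$ is at most $2b\rho y\le16e\rho y\le(2e+2y\rho)^2$. If $\rho>2$, then $2b<b\rho\le e+y+2\sqrt c$, so $y>2\sqrt c$. The left side is then at most $3y^2\rho^2$.

For example, let $L_{p,q}$, with $p,q\ge4$, be a Schlegel diagram of the free sum of a $p$-gon and a $q$-gon. It is the join of two cycles with one facet removed. Counting faces gives
$$m=p+q-4,\qquad b=2m+4,\qquad e=m+8,\qquad c=(p-4)(q-4)-2.$$
Since $c\le m^2/4$, its polynomials $T_n^L$ are real-rooted for all large $n$ exactly when $(p-4)(q-4)\ge2$.

**Exceptional $n$ occur.** Expanding (2) at $W=\infty$ gives
$$t_8=X^8-(4mX^2-c)\bigl(70X^4-(28e+16b+4m)X^2+e^2+c\bigr).$$
For $L_{8,27}$ this equals $g(X^2)$, where
$$g(u)=u^4-(124u-90)(70u^2-2272u+1611).$$
At $u=45/62$ we have $g>0.27$, $|g'|<146$ and $g''>5\cdot10^5$. This violates the inequality $g'^2\ge gg''$, which every real-rooted polynomial satisfies. So $T_8^L$ is not real-rooted for $L=L_{8,27}$, although $T_n^L$ is real-rooted for all large $n$.

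## 6. Proof of Theorem D

Here $Q=W^3+m_1W+2m_0X$. For real $X$, define $a$ by $m_0X=a(4a^2+m_1)$, and put $\gamma=\sqrt{3a^2+m_1}$. The roots of $Q$ are $W_0=a+\mathrm i\gamma$, $\overline{W_0}$ and $-2a$.

For $j\in\{1,2\}$ and $n\ge j$, Lagrange interpolation gives
$$t_{n,j}(X)=\sum_{Q(W)=0}\frac{W^{2-j}(X+W)^n}{Q'(W)}.$$
We have $|2a|<|W_0|$ and
$$|X+W_0|^2-(X-2a)^2=6aX+m_1>0,$$
$$|Q'(W_0)|=2\gamma|3a+\mathrm i\gamma|\le2|3a+\mathrm i\gamma|^2=2|Q'(-2a)|.$$
So the term of the real root has modulus less than twice that of the term of $W_0$.

The term of $W_0$ has the continuous argument
$$n\arg(X+W_0)+(2-j)\arg W_0-\tfrac\pi2-\arg(3a+\mathrm i\gamma).$$
This tends to $-j\pi/3$ at $+\infty$ and to $n\pi-2j\pi/3$ at $-\infty$. It therefore takes the values $0,\pi,\dots,(n-j)\pi$ at a decreasing sequence of points, and $t_{n,j}$ alternates in sign along that sequence. Thus $t_{n,j}$, which has degree $n-j$, has $n-j$ distinct real zeros. Now apply (1). ∎
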